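\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\id{{\rm id}}
\def\one{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{\bf Morita invariance of higher vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Morita map of higher Lie groupoids induces an equivalence between the derived categories of representations up to homotopy concentrated in any interval of degrees other than $\Z$. For the whole of $\Z$ this fails, already over the circle. We also find the optimal bound for the ranks of a descended representation. We deduce that the derived category of higher vector bundles is a Morita invariant, extending the theorem of del Hoyo and Ortiz on VB-groupoids. For proper Lie groupoids we prove the converse of their theorem.
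\end{abstract}

\tableofcontents

\section{Introduction}

Lie groupoids present differentiable stacks. Their higher analogs, the simplicial manifolds satisfying the Kan conditions, present higher stacks. A stack has many presentations, related by Morita maps, and a construction on groupoids makes sense for stacks only once it is known to be Morita invariant.

The linear objects of this theory are the representations up to homotopy of Arias Abad and Crainic \cite{ac}, in which a groupoid acts coherently on a complex of vector bundles. Those with two terms correspond to VB-groupoids \cite{gm,dho}. Longer ones give rise to the higher vector bundles of del Hoyo and Trentinaglia \cite{dht}, a class that contains the tangent bundle of every higher Lie groupoid.

\medskip

Arias Abad and Crainic asked whether the derived category of representations up to homotopy is a Morita invariant \cite[Ex.~3.18]{ac}. Del Hoyo and Ortiz proved it for two terms, by showing that a Morita map of Lie groupoids induces an equivalence between the derived categories of VB-groupoids \cite[Thm~6.7]{dho}. For bounded complexes over ordinary Lie groupoids, the invariance of the dg category is stated in Stefani's thesis \cite{st}, and we claim no priority for that statement. In the same setting, the invariance of cohomology was proved by del Hoyo, Ortiz and Studzinski \cite{dhos}. They list as open both the categorical question and, for higher groupoids, the cohomological one. Our proofs do not rely on these works.

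Here we treat all higher Lie groupoids and all ranges of degrees, finite or not. We also ask how much a representation must grow in order to descend, and whether the derived category recognizes Morita maps.

\medskip

After some preliminaries, {\bf Theorem \ref{thm:averaging}} shows that a hypercover of simplicial manifolds induces quasi-isomorphisms on all complexes of morphisms. This answers the cohomological question of \cite{dhos}.

In section 4, {\bf Theorem \ref{thm:hvb}} identifies the derived category of higher vector bundles with that of representations up to homotopy. It is a derived version of the main theorem of \cite{dht}, anticipated there, and it needs no cleavages.

Section 5 is about proper Lie groupoids. {\bf Theorem \ref{thm:converse}} says that a map between them is Morita as soon as it induces an equivalence on the derived categories of VB-groupoids.

Section 6 contains the main result, {\bf Theorem \ref{thm:main}}. If $\phi:Y\to X$ is a Morita map and $I\neq\Z$ is an interval, then $\phi^*$ is an equivalence between the derived categories of representations in degrees $I$. Moreover, if $d=\dim X_0\geq1$, every $E$ is equivalent to some $\phi^*F$ with
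$$\rk F^i=\rk E^i+(d-1)\cdot\#(I\cap\{i-1,i+1\}),\qquad i\in I.$$
Neither assertion can be improved: the first is false for $I=\Z$ ({\bf Example \ref{ex:circle}}), and the ranks are optimal for every $d$ and $I$ ({\bf Proposition \ref{prop:optimal}}). The Morita invariance of higher vector bundles follows as {\bf Corollary \ref{cor:hvb}}.

\section{A primer on representations up to homotopy}

This section fixes conventions and prepares two tools: a normalization operator, and a lemma that builds representations one skeleton at a time.

\subsection{Complexes and Morita maps}

Manifolds are Hausdorff, second countable and of constant finite dimension. Vector bundles are real and, unless otherwise stated, of constant finite rank. A {\bf complex} is a possibly unbounded complex of vector bundles $\partial_i:E^i\to E^{i+1}$. The words {\bf acyclic} and {\bf quasi-isomorphism} are meant fiberwise. We write $V\<i\>$ for the complex $\id:V\to V$ in degrees $i,i+1$.

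The functions $\rk\partial_i$ are lower semicontinuous, so they are locally constant wherever the fiberwise cohomology has constant dimensions. In particular an acyclic complex is isomorphic to $\bigoplus_i(\im\partial_i)\<i\>$ and is contractible. Applying this to the cone, a quasi-isomorphism of complexes is a homotopy equivalence.

Given a map of simplicial manifolds $f:Y\to X$ and a subcomplex $A\subset\Delta^p$, let $Y_p(A)$ be the space of simplices $x\in X_p$ together with a lift of $x|_A$ to $Y$. The map $f$ is a {\bf hypercover} if $Y_p\to Y_p(\partial\Delta^p)$ is a surjective submersion for all $p\geq0$. Attaching one simplex at a time, one sees inductively that all the $Y_p(A)$ are then manifolds, and that the restriction maps among them are surjective submersions.

A {\bf Morita map} $\phi:Y\to X$ is a composition $f\iota$, where $f:Z\to X$ is a hypercover and $\iota$ is a section of a hypercover $Z\to Y$. A {\bf higher Lie groupoid} is a simplicial manifold whose horn maps are surjective submersions. Between higher Lie groupoids, the Morita maps are the usual stalkwise weak equivalences, by the factorization through $Z=Y\times_XX^{\Delta^1}$ (cf.\ \cite{rz,z}). Between nerves of Lie groupoids they are the fully faithful and essentially surjective maps of \cite{dho}.

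\subsection{Cochains and normalization}

For $x\in X_p$ we write $x_i$ for its vertices and $x_{[i,j]}$ for the face spanned by $i,\dots,j$. Let $E,F$ be graded vector bundles over $X_0$. A {\bf cochain} $\omega\in\hat C^n(X;E,F)$ assigns smoothly to every $x\in X_p$, $p\geq0$, a linear map $\omega(x):E_{x_p}\to F_{x_0}$ of degree $n-p$. It is {\bf normalized} if it vanishes on degenerate simplices, and these cochains form the subspace $C(X;E,F)$. We set
$$(\omega\eta)(x)=\sum_{k=0}^p(-1)^{k|\eta|}\omega(x_{[0,k]})\eta(x_{[k,p]}),\qquad
\delta\omega(x)=(-1)^{|\omega|}\sum_{i=1}^{p-1}(-1)^i\omega(d_ix).$$
The product is associative and $\delta$ is a derivation of square zero.

A cochain $R\in\hat C^1(X;E,E)$ is {\bf unital} if it is the identity on degenerate edges and vanishes on the other degenerate simplices. Its component on $X_0$ is denoted by $\partial$, and we always assume $\partial^2=0$. Every complex carries a unital $R$, obtained by extending the identity from the closed submanifold $s_0X_0\subset X_1$. The {\bf curvature} $\Omega_R=\delta R+R^2$ is normalized. Indeed, on $s_jx$ the faces $d_j$ and $d_{j+1}$ cancel, a missing outer face being supplied by a unit term of $R^2$, and the other terms vanish.

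Given unital $R$ on $E$ and $S$ on $F$, put
$$D\omega=\delta\omega+S\omega-(-1)^{|\omega|}\omega R.$$
The operators $D$ satisfy the Leibniz rule, and
\begin{equation}\label{eq:bianchi}
D^2\omega=\Omega_S\,\omega-\omega\,\Omega_R,\qquad D\Omega_R=0.
\end{equation}

A simplicial map $f:Y\to X$ defines a {\bf skeletal filtration} on the cochains of $Y$. Namely, $\omega\in\F^k$ if $\omega(y)=0$ whenever $f(y)$ lies in the $(k-1)$-skeleton of the simplicial set $X$. On $X$ we use the identity map. If a simplex lies in the $m$-skeleton, then complementary front and back faces of it lie in skeleta whose dimensions add up to at most $m$. Hence $\F^k\F^l\subset\F^{k+l}$.

The filtration is preserved by $\delta$, and curvatures lie in $\F^1$. So $D$ is a differential on $\gr^k=\F^k/\F^{k+1}$. Elements of $\F^k$ vanish on $Y_p$ for $p<k$, and the filtration is complete. By successive approximation, a filtered chain map that is a quasi-isomorphism on every $\gr^k$ is a quasi-isomorphism.

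The next lemma adapts the classical Eilenberg--Mac Lane normalization.

\begin{lemma}\label{lemma:normalization}
The operator $D$ preserves normalized cochains. There is a projection $T:\hat C\to C$ that preserves the filtration, commutes with pullbacks and with restriction to simplicial subsets, and is a chain map on each $\gr^k$. If both curvatures vanish, $T$ is a chain map homotopic to the identity.
\end{lemma}

\begin{proof}
For a $p$-simplex $x$, put $\sigma_j\omega(x)=\omega(s_jx)$ if $p\geq j$, and $0$ otherwise. Let $\hat C_{(j)}=\bigcap_{i<j}\ker\sigma_i$, which is preserved by $\sigma_j$. If $\omega\in\hat C_{(j)}$ has degree $n$ and $\eta=\sigma_j\omega$, unitality gives, for $p\geq j$,
$$\sigma_jD\omega(x)=\partial\eta(x)+(-1)^n\Big(\sum_{k=j}^p(-1)^k\eta(x_{[0,k]})R(x_{[k,p]})-\sum_{i=j+1}^{p-1}(-1)^i\eta(d_ix)\Big).$$
By induction on $j$, it follows that $D$ preserves every $\hat C_{(j)}$.

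Now evaluate this formula at $s_jx$. The term $i=j+1$, or the term $k=j$ if $j=p$, contributes $(-1)^{n+j}\eta(x)$. The others add up to $\sigma_jD\eta(x)$. Thus
$$\sigma_j\sigma_jD\omega=\sigma_jD\sigma_j\omega+(-1)^{n+j}\sigma_j\omega.$$
Let $h_j=(-1)^{n+j}\sigma_j$ in degree $n$, and $T_j=\id+Dh_j+h_jD$. Then $T_j$ maps $\hat C_{(j)}$ into $\hat C_{(j+1)}$, fixes $C$, and does not change the components with $p<j$. So $T=\cdots T_1T_0$ is a well-defined projection onto $C$. Its properties follow from those of the $T_j$, since $DT_j-T_jD=D^2h_j-h_jD^2$ and $D^2$ raises the filtration.
\end{proof}

\subsection{Transfer of representations}

A {\bf representation up to homotopy} (ruth) of $X$ is a pair $(E,R)$ with $R$ unital and $\Omega_R=0$ \cite{ac,dht}. We write $\one$ for the trivial line in degree $0$. A {\bf morphism} is a $0$-cocycle of $(C(X;E,F),D)$, and two morphisms are {\bf homotopic} if they are cohomologous.

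Given an interval $I\subset\Z$, the {\bf derived category} $Rep_I[X]$ has as objects the ruths with $E^i=0$ for $i\notin I$, and as arrows the homotopy classes of morphisms. By Lemma \ref{lemma:normalization}, non-normalized morphisms would give the same category. A morphism is a {\bf quasi-isomorphism} if its component on $X_0$ is one.

If $X$ is Kan as a simplicial set, then $R(g)$ is a quasi-isomorphism for every edge $g$. This is because $g$ has left and right inverses up to triangles, and $R$ turns triangles into homotopies.

\begin{lemma}[cf.\ \cite{ac}]\label{lemma:quasi}
A quasi-isomorphism $\Phi:E\to F$ is invertible in $Rep_I[X]$.
\end{lemma}

\begin{proof}
For any ruth $E'$, the complex $\gr^kC(X;E',E)$ consists, up to a shift, of the sections of $\Hom(E'_{x_k},E_{x_0})$ over $X_k$ that vanish at degenerate simplices. The component of $\Phi$ on $X_0$ is a homotopy equivalence of complexes. So multiplication by $\Phi$ is a quasi-isomorphism on each $\gr^k$, hence on $C(X;E',E)$, and Yoneda's lemma applies.
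\end{proof}

The following obstruction argument is in the style of \cite{gom}. Let $f:Y\to X$ be a simplicial map, $E$ a ruth of $Y$, and $F$ a complex over $X_0$ with a unital $S$. Let $\mathcal M$ be $C(Y;E,f^*F)$. When $Y$ is a simplicial vector bundle over $X$ and $E=\one$, we also allow $\mathcal M$ to be the subspace of fiberwise linear cochains. We omit $f^*$ in products.

\begin{lemma}\label{lemma:transfer}
Let $\Phi\in\mathcal M^0$ satisfy $D\Phi\in\F^1$. Suppose that $a\mapsto a\Phi$ is a quasi-isomorphism $\gr^kC(X;F,F)\to\gr^k\mathcal M$ for all $k\geq1$. Then, after adding normalized elements of $\F^1$ to $S$ and $\Phi$, we have $\Omega_S=0$ and $D\Phi=0$.
\end{lemma}

\begin{proof}
Such changes do not affect the graded complexes or the map between them. Suppose that $\Omega=\Omega_S$ and $\Psi=D\Phi$ lie in $\F^k$, $k\geq1$, and compute modulo $\F^{k+1}$.

By \eqref{eq:bianchi}, $D\Omega=0$ and $\Omega\Phi=D\Psi$. Injectivity in cohomology gives $a\in\F^k$ with $\Omega+Da\equiv0$. Then $D(\Psi+a\Phi)\equiv0$. By surjectivity we can change $a$ by a cocycle of $\gr^k$ so that $\Psi+a\Phi+Db\equiv0$ for some $b\in\F^k\mathcal M$.

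Passing to $S+a$ and $\Phi+b$ replaces $\Omega$ by $\Omega+Da+a^2$ and $\Psi$ by $\Psi+a\Phi+Db+ab$. Both lie in $\F^{k+1}$. We iterate, and the corrections converge by completeness.
\end{proof}

\section{Morita invariance of cohomology}

We show here that cochains can be averaged along the fibers of a hypercover, with an explicit homotopy that makes no use of inverses. For Lie groupoids, the invariance of cohomology goes back to Crainic \cite{c}, and chain-level formulas appear in \cite{b}. For higher groupoids with trivial coefficients see \cite{dhos}, where the result is credited to Getzler.

\medskip

Let $f:Y\to X$ be a hypercover and $x:W\to X_p$ a smooth map. A {\bf weighted lift} of $x$ is a global section of the sheaf of $C^\infty_W$-modules freely generated by the sheaf of smooth lifts of $x$ to $Y_p$. Locally it is a finite formal sum $\sum c_r[y_r]$. Weighted lifts have faces, and they pull back along smooth maps $W'\to W$. A cochain in $\hat C(Y;f^*E,f^*F)$ can be evaluated on them by linearity, with a smooth result. We set $X_{-1}=Y_{-1}=*$, so that the face of a weighted vertex is its total weight.

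\begin{lemma}\label{lemma:filling}
Let $\nu_0,\dots,\nu_p$ be weighted lifts of $d_0x,\dots,d_px$ such that $d_i\nu_j=d_{j-1}\nu_i$ for $i<j$. Then $x$ has a weighted lift $\nu$ with $d_i\nu=\nu_i$ for all $i$.
\end{lemma}

\begin{proof}
Local solutions can be patched by a partition of unity, so we work with germs at a point of $W$. For $\alpha\subset[p]$ let $Z_\alpha$ be the set of germs of lifts of $x|_\alpha$. For each $j$ there are maps $\tau_j:Z_\alpha\to Z_{\alpha\cup j}$, $j\notin\alpha$, such that
$$\tau_j(z)|_\alpha=z,\qquad\tau_j(z)|_{\beta\cup j}=\tau_j(z|_\beta)\quad(\beta\subsetneq\alpha).$$
Indeed, by induction on $|\alpha|$ these conditions prescribe exactly the boundary of $\tau_j(z)$, and $f$ is a hypercover. Extend $\tau_j$ linearly.

If $d_i\nu=\nu_i$ holds for $i<j$, then $\epsilon=\nu_j-d_j\nu$ satisfies $d_i\epsilon=0$ for $i<j$. So $\nu+\tau_j\epsilon$ has the required faces for all $i\leq j$. Start with $\nu=0$ and let $j$ run from $0$ to $p$.
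\end{proof}

\begin{theorem}\label{thm:averaging}
Let $f:Y\to X$ be a hypercover, and let $E,F$ be complexes over $X_0$ with unital cochains $R,S$. Then
$$f^*:C(X;E,F)\to C(Y;f^*E,f^*F)$$
is a quasi-isomorphism on every $\gr^k$. If $E,F$ are ruths, it is a quasi-isomorphism.
\end{theorem}

\begin{proof}
For $-1\leq j\leq p$ consider the manifold
$$W_{j,p}=\{(y,x)\in Y_j\times X_p: f(y)=x_{[0,j]}\}.$$
Put $d_i(y,x)=(d_iy,d_ix)$ for $i\leq j$, and $d_i(y,x)=(y,d_ix)$ for $i>j$. These maps satisfy the face identities. By induction on $p$, Lemma \ref{lemma:filling} provides weighted lifts $\kappa(y,x)$ of $x$ over $W_{j,p}$ such that $d_i\kappa=\kappa d_i$, with $\kappa(y,x)=[y]$ when $j=p$. For $x\in X_p$, $y\in Y_p$ and $0\leq j\leq p$ define
$$\mu(x)=\kappa(*,x),\qquad H_j(y)=\kappa(y_{[0,j]},s_jf(y)).$$
Then $\mu$ has total weight $1$ and commutes with faces, and
\begin{gather*}
d_0H_0=\mu f,\qquad d_{p+1}H_p=\id,\qquad d_jH_j=d_jH_{j-1},\\
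d_iH_j=H_{j-1}d_i\quad(i<j),\qquad d_iH_j=H_jd_{i-1}\quad(i>j+1).
\end{gather*}

For $\omega\in\hat C^n(Y;f^*E,f^*F)$ set
$$f_*\omega(x)=\omega(\mu(x)),\qquad h\omega(y)=(-1)^n\sum_{j=0}^p(-1)^j\omega(H_jy).$$
Both operators preserve the filtration. Moreover $f_*f^*=\id$, and $f_*$ commutes with $\delta$ and with multiplication by cochains of $X$, hence with $D$. The face identities give
\begin{gather*}
h\delta\omega=-\delta h\omega,\qquad h(S\omega)=-S\,h\omega-f^*f_*\omega,\\
h(\omega R)=(h\omega)R-(-1)^n\omega.
\end{gather*}
In the second formula, cutting $H_jy$ at a vertex $k\leq j$ gives the terms of $-S\,h\omega$. Cutting at $k>j$ evaluates $S$ on a degenerate simplex, so only $(j,k)=(0,1)$ survives, and it gives $-f^*f_*\omega$. The third formula is symmetric, the surviving unit term being $j=k=p$.

Adding up, $Dh+hD=\id-f^*f_*$. So $f^*$ is a quasi-isomorphism on $\gr^k\hat C$. By Lemma \ref{lemma:normalization}, the map on $\gr^kC$ is a retract of this one, and is a quasi-isomorphism too. The last assertion follows by completeness.
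\end{proof}

Taking $E=\one$ we obtain the following.

\begin{corollary}
A hypercover of higher Lie groupoids induces an isomorphism on the cohomology with coefficients in any representation up to homotopy.
\end{corollary}

\section{Higher vector bundles}

The main theorem of \cite{dht} identifies ruths with those higher vector bundles that carry a suitably flat cleavage, and \cite{t2} extracts a ruth from an arbitrary cleavage. We prove in this section that the derived categories agree. The method is a smooth, linear form of Brown's twisting cochains \cite{br}.

\medskip

Let $G$ be a higher Lie groupoid. A {\bf higher vector bundle} is a simplicial vector bundle $q:V\to G$ that is a Kan fibration. Its {\bf core} $E_V$ is the normalized complex of its restriction to $G_0$. Thus $E_V^{-p}$ is $V_p|_{G_0}$ modulo degenerate vectors, and we take $\partial=-\sum(-1)^id_i$.

For $0\leq\ell\leq\infty$, consider the higher vector bundles with core in degrees $[-\ell,0]$, and the linear simplicial maps over $G$. The {\bf derived category} $VB_\ell[G]$ is obtained by inverting the maps that are quasi-isomorphisms on cores. For a Lie groupoid, $VB_1[G]$ is the category $VB[G]$ of \cite[\S6.2]{dho}.

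We write $C_{lin}(V;F)\subset C(V;\one,q^*F)$ for the fiberwise linear cochains. For $\omega$ of degree $n$ and $v\in V_p$ over $x$,
\begin{equation}\label{eq:linear}
D\omega(v)=(-1)^n\sum_{i=1}^p(-1)^i\omega(d_iv)+\sum_{k=0}^p(-1)^{kn}S(x_{[0,k]})\omega(v_{[k,p]}).
\end{equation}

Given a ruth $(F,S)$ in degrees $[-\ell,0]$, its {\bf semi-direct product} $G\ltimes F$ (cf.\ \cite{dht}) has as fiber over $x:\Delta^p\to G$ the space of $0$-cocycles in $C(\Delta^p;\one,x^*F)$. By \eqref{eq:linear}, the cocycle equations on the faces containing $p$ express the values on the other faces in terms of the values on these. The remaining equations follow from $D^2=0$ and $F^1=0$. Hence $G\ltimes F$ is a simplicial vector bundle.

Restriction of cochains from $\Delta^p$ to a horn is onto, and its kernel is the cone of $\pm\id$ or of $\pm S(x_{[0,1]})$, which is acyclic. So cocycles extend from horns, and $G\ltimes F$ is a higher vector bundle. Its core is $F$, by the Dold--Kan theorem. Maps $V\to G\ltimes F$ are the same as $0$-cocycles $\Phi\in C_{lin}(V;F)$, through $v\mapsto v^*\Phi$.

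\begin{lemma}\label{lemma:graded}
Let $V$ be a higher vector bundle, and let $E,F$ be complexes over $G_0$ with unital cochains. Every chain map $E_V\to E$ is the restriction of some $\Phi\in C^0_{lin}(V;E)$. If the chain map is a quasi-isomorphism, then so is
$$\gr^kC(G;E,F)\to\gr^kC_{lin}(V;F),\qquad a\mapsto a\Phi,$$
for every $k\geq0$ and every such $\Phi$.
\end{lemma}

\begin{proof}
A monotone surjection $\theta:[p]\to[k]$ is determined by the dimensions $p_0,\dots,p_k$ of its fibers. The spaces $V_{\theta^*x}$, $x\in G_k$, form a $(k+1)$-fold simplicial vector bundle over $G_k$. Let $Q$ be its normalized total complex. So $Q^{-p}_x$ is $\bigoplus_\theta V_{\theta^*x}$ modulo the degeneracies, and $\partial=-\sum(-1)^id_i$, summed over the faces on which $\theta$ remains surjective.

Restriction embeds $\gr^kC_{lin}(V;F)$ in the complex of sections of $\Hom(Q_x,F_{x_0})$ that vanish at degenerate $x$. It is a chain map by \eqref{eq:linear} and unitality. We claim that it is onto.

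First let $c_\theta$ be functions on $G_k$ vanishing at degenerate simplices, one for each $\theta:[p]\to[k]$. Write $\iota_\theta$ for the least section of $\theta$. If the $b_\theta$ are also such functions, then $c=\sum_\theta b_\theta\circ\iota_\theta^*$ satisfies
$$c(\vartheta^*x)=\sum_{\theta:\ \vartheta\iota_\theta=\id}b_\theta(x).$$
Since $\vartheta\iota_\theta=\id$ implies $\iota_\vartheta\leq\iota_\theta$, the system $c(\vartheta^*x)=c_\vartheta(x)$ is unitriangular and can be solved. The same holds for sections of a vector bundle over $G_p$, which is a summand of a trivial one. So a section as above extends to a linear cochain in $\F^k$ that is normalized over the $k$-skeleton. Applying $T$ normalizes it, preserves linearity, and does not change it over that skeleton. This proves the claim, and the case $k=0$ is the first assertion.

Under this identification, $a\mapsto a\Phi$ is precomposition with $\Phi\pi$. Here $\pi:Q_x\to(E_V)_{x_k}[k]$ sends $v$ to $v_{[k,p]}$ if $p_0=\dots=p_{k-1}=0$, and to $0$ otherwise. The map $\pi$ is a composition of $k$ augmentations, each deleting the first remaining fiber of $\theta$. With the other indices fixed, each augmented simplicial vector space is exact, because $q$ lifts the anodyne inclusions of joins
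$$\partial\Delta^r*\Delta^m\subset\Delta^r*\Delta^m,\qquad r,m\geq0.$$
So $\Phi\pi$ is a quasi-isomorphism of complexes over $G_k$, hence a homotopy equivalence. Precomposition with it, with its inverse and with the homotopies preserves the vanishing at degenerate simplices, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:hvb}
For every higher Lie groupoid $G$ and every $0\leq\ell\leq\infty$, the semi-direct product is an equivalence $Rep_{[-\ell,0]}[G]\to VB_\ell[G]$ that commutes with pullbacks.
\end{theorem}

\begin{proof}
We first check that cocycles $\Phi$ and $\Phi+D\eta$ define the same arrow $V\to G\ltimes F$ in $VB_\ell[G]$. The spaces $P_x=C^{-1}(\Delta^p;\one,x^*F)$ form a higher vector bundle with acyclic core, since cochains extend from any subcomplex. The core lies in degrees $[-\ell,0]$, since these cochains live on faces of dimension less than $\ell$. The two maps
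$$(\id,0),\ (\id,D):(G\ltimes F)\oplus P\to G\ltimes F$$
are left inverses of the same quasi-isomorphism, so they agree in $VB_\ell[G]$. Composing with $(\Phi,\eta)$ gives the claim. In particular the semi-direct product is defined on $Rep_{[-\ell,0]}[G]$. It commutes with pullbacks by construction.

Given $V$, Lemmas \ref{lemma:graded} and \ref{lemma:transfer} give a ruth structure on $E_V$ and a map $\Phi_V:V\to G\ltimes E_V$ that is the identity on cores. By Lemma \ref{lemma:graded} and completeness, $a\mapsto a\Phi_V$ is a bijection
$$H^0C(G;E_V,F)\cong H^0C_{lin}(V;F)$$
for every ruth $F$. So a map $g:V\to W$ determines a unique class $a:E_V\to E_W$ with $a\Phi_V$ cohomologous to $\Phi_Wg$. Restricting to $G_0$, we see that $a$ is a quasi-isomorphism if $g$ is.

Thus $V\mapsto E_V$ is a functor on $VB_\ell[G]$, and $\Phi_V$ is a natural isomorphism. Finally $E_{G\ltimes F}\cong F$ naturally, because by Lemma \ref{lemma:graded} both corepresent the functor $H^0C_{lin}(G\ltimes F;-)$.
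\end{proof}

\section{Detecting Morita maps of proper groupoids}

A proper Lie groupoid may have too few ordinary representations. For this reason Trentinaglia's Tannaka theorem \cite{t1} uses fields of vector spaces that are not locally trivial, and ruths are used in \cite{tz} to separate the points of a bundle of compact groups. We show here that two terms are enough to recognize Morita maps.

\medskip

Write $G_x$ for the isotropy group at $x$, and $N_x$ for the normal space to the orbit. We use three known facts.
\begin{itemize}
\item A map of Lie groupoids is Morita if and only if it induces a homeomorphism of orbit spaces and isomorphisms on all the $G_x$ and $N_x$ (\cite{dh}, \cite[Prop.~3.1]{dho}).
\item If $G$ is proper, each $x$ has a saturated neighborhood over which $G$ is Morita equivalent to the action groupoid $G_x\ltimes N_x$, with $x$ corresponding to $0$ \cite{cs}.
\item If $G$ is proper, its orbit space is locally compact, Hausdorff and second countable, and has partitions of unity by invariant smooth functions (a consequence of the previous fact).
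\end{itemize}

\begin{lemma}\label{lemma:extension}
Let $G$ be proper, and let $W$ be an ordinary representation of $G|_U$, with $U$ a saturated neighborhood of $x$. There is a ruth $E_W$ of $G$ in degrees $-1,0$ that is homotopy equivalent to $W[1]\oplus W$ over a smaller saturated neighborhood.
\end{lemma}

\begin{proof}
Write $W\oplus W'=U\times\R^r$, and choose a unital cochain $\rho'$ on $W'$. Take invariant functions $\chi,\psi$ such that $\chi=0$ near $x$, $\psi$ is supported in $U$, and $\psi=1$ on the support of $1-\chi$. On the trivial bundle $G_0\times\R^r$ put
$$\partial=\chi\,\id_W\oplus\id_{W'},\qquad\rho=\psi\,(\rho^W\oplus\rho')+(1-\psi)\,\id,$$
both extended by the identity outside $U$. They commute, and $\gamma(g,h)=\rho_g\rho_h-\rho_{gh}$ satisfies $\partial\gamma=\gamma=\gamma\partial$. So $\partial,\rho,\gamma$ are the components of a ruth on two copies of this bundle, the equation on $G_3$ being an identity. Where $\chi=0$ it is the sum of $W[1]\oplus W$ and an acyclic ruth.
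\end{proof}

\begin{theorem}\label{thm:converse}
Let $\phi:H\to G$ be a map of proper Lie groupoids, and $I$ an interval with at least two elements. If $\phi^*:Rep_I[G]\to Rep_I[H]$ is an equivalence, then $\phi$ is Morita. In particular, $\phi$ is Morita if $\phi^*:VB[G]\to VB[H]$ is an equivalence.
\end{theorem}

\begin{proof}
Shifting degrees, we assume $-1,0\in I$.

\emph{Orbit spaces.} The endomorphisms of $\one$ form the algebra $A_G$ of invariant functions, so $\phi^*:A_G\cong A_H$. Every algebra map $A_G\to\R$ is evaluation at an orbit. Indeed, finitely many elements of its kernel have a common zero, for otherwise the sum of their squares would be invertible, and the kernel contains a proper function on the orbit space. So the orbit space is the set of these algebra maps, with the weak topology, and $\phi$ induces a homeomorphism.

\emph{Germs of representations.} Fix $y\in H_0$ and $x=\phi(y)$. Let $\mathcal R_x$ be the category of germs of ordinary representations, taken over the saturated neighborhoods of $x$. We claim that $\phi^*:\mathcal R_x\to\mathcal R_y$ is an equivalence.

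The complexes of morphisms are complexes of $A_G$-modules, and localizing them at the maximal ideal of $x$ gives the germs of cochains. Localization is exact, so $\phi^*$ is bijective on homotopy classes of germs of morphisms $E_{W_1}\to E_{W_2}$. These contain $\hom(W_1,W_2)$ as a direct summand, compatibly with $\phi^*$. This proves full faithfulness.

Given $V\in\mathcal R_y$, write $E_V\cong\phi^*F$. The fiberwise cohomology of $F$ has constant dimensions along orbits, hence over a saturated neighborhood of $x$. There $H^0(F,\partial)$ is a representation, and its pullback is $V$. The claim follows.

\emph{Isotropy.} By linearization, $\mathcal R_x$ is the category of germs at $0$ of $G_x$-equivariant bundles over $N_x$. By averaging, these are classified by their fiber at $0$. So restriction along $H_y\to G_x$ is an additive bijection between the isomorphism classes of real representations of these compact groups. Since $H_y$ has a faithful representation, $H_y\to G_x$ is injective. A nontrivial irreducible representation of $G_x$ restricts to a nontrivial irreducible one, so it has no nonzero $H_y$-fixed vector. By the Peter--Weyl theorem, $G_x/H_y$ is a point.

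\emph{Normal spaces.} The identity of $N_y$ gives, by linearization, an object $V\in\mathcal R_y$ with an invariant section $t$ that vanishes at $y$ and has invertible normal derivative $N_y\to V_y$. By the claim, $(V,t)$ is the pullback of a pair $(W,s)$. The chain rule shows that $d\phi:N_y\to N_x$ is injective.

It remains to compare dimensions. The number $\dim N_x-\dim G_x=2\dim G_0-\dim G_1$ does not depend on $x$, and likewise for $H$. So it suffices to prove $\dim N_y=\dim N_{\phi(y)}$ for a single $y$. Principal orbits are open and dense, so we can take both $y$ and $\phi(y)$ principal. Then the isotropy groups act trivially on the two normal spaces, which are therefore homeomorphic to neighborhoods of the same point of the orbit space. Hence their dimensions agree.
\end{proof}

\begin{remark}
One term is not enough (cf.\ \cite{t1}). Let $G\to S^1$ be a bundle of $2$-tori with hyperbolic monodromy. The weights of a representation form a finite invariant subset of $\Z^2$, so they vanish. The projection to $S^1$ is thus an equivalence on ordinary representations, but it is not Morita.
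\end{remark}

\section{Complexes of vector bundles over higher stacks}

We now turn to the descent of objects. After two lemmas on complexes over a manifold, we show that descent can fail. We then state the main theorem, show that its bound is optimal, and prove it.

\subsection{Complexes over a fixed manifold}

Given an interval $I$, put $J=\{i:i,i+1\in I\}$. For $i\in I$, put $\nu_i=\#(I\cap\{i-1,i+1\})$. Gluing complexes after adding acyclic ones is a classical idea (cf.\ \cite{il,w} and \cite[Cor.~6.3]{dho}). We need a version that stays within the degrees $I$.

\begin{lemma}\label{lemma:stable}
Let $U,U'$ be open sets of a manifold with $W=U\cap U'\neq\emptyset$. Let $P$ and $Q$ be complexes in degrees $I$ over $U$ and $U'$, and $g:P|_W\to Q|_W$ a quasi-isomorphism.
\begin{enumerate}
\item[(a)] The functions $k_i=\rk\partial_i^Q-\rk\partial_i^P$ are locally constant on $W$. If $I\neq\Z$ they are constant, and are determined by
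\begin{equation}\label{eq:ranks}
k_{i-1}+k_i=\rk Q^i-\rk P^i,\qquad k_i=0\quad(i\notin J).
\end{equation}
\item[(b)] If $I\neq\Z$, there are acyclic complexes $A$ over $U$ and $B$ over $U'$, in degrees $I$, and an isomorphism $(P\oplus A)|_W\cong(Q\oplus B)|_W$ whose component $P\to Q$ is $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in J$ choose a surjection from a trivial bundle $\R^{n_i}\to Q^i$. These extend $g$ to a chain map $P\oplus A'\to Q$ over $W$, where $A'=\bigoplus_{i\in J}\R^{n_i}\<i\>$. It is surjective in the degrees $J$. It is also surjective in the top degree of $I$, if there is one, because $g$ is onto in cohomology. Its kernel $B'$ is acyclic, hence contractible, so
$$P\oplus A'\cong Q\oplus B',\qquad B'=\bigoplus_{i\in J}V_i\<i\>,$$
with $V_i$ of locally constant rank. Then $k_i=n_i-\rk V_i$ is locally constant. Equation \eqref{eq:ranks} says that the cohomologies have equal dimensions. It determines the $k_i$ recursively, starting from an integer outside $I$. This proves (a).

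For (b), the $V_i$ now have constant rank. Apply the same recursion to $V_{i-1}\oplus V_i\oplus Q^i\cong P^i\oplus A'^i$. It shows that the class of $V_i$ in the Grothendieck group of $W$ is the sum of a class restricted from $U$ and a class restricted from $U'$. Every bundle is a summand of a trivial one, so there are bundles $L_i$ over $U$ and $L_i'$ over $U'$ with $V_i\oplus L_i\cong L'_i$ over $W$. Take $A=A'\oplus\bigoplus_{i\in J}L_i\<i\>$ and $B=\bigoplus_{i\in J}L_i'\<i\>$.
\end{proof}

The next lemma refines the usual general position argument for splitting off a line.

\begin{lemma}\label{lemma:cancel}
Let $M$ be connected, of dimension $d\geq1$. Every complex $F$ over $M$ has a quasi-isomorphic quotient in which each $\partial_i$ has rank less than $d$ at some point.
\end{lemma}

\begin{proof}
Suppose that $\partial=\partial_i$ has rank at least $d$ everywhere. It suffices to find a nonzero subbundle $L\subset F^i$ on which $\partial$ is injective. Dividing by $L\<i\>$ then lowers the rank of $\partial_i$ and preserves the ranks of the other differentials. We repeat this for every $i$, and each degree is changed only finitely many times.

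Let $\Sigma$ be the closed set where $\rk\partial=d$. If $\Sigma=M$, take for $L$ a complement of the kernel. Otherwise choose metrics. Over some open set $U$ with $\Sigma\subset U\neq M$, the $d$ largest eigenvalues of $\partial^*\partial$ define a subbundle of rank $d$ on which $\partial$ is injective. No component of $U$ is compact, so $U$ has the homotopy type of a CW complex of dimension less than $d$, and this subbundle has a nowhere vanishing section. Cutting it off, we get $s\in\Gamma(M,F^i)$ with $\partial s\neq0$ along $\Sigma$.

Let $e_1,\dots,e_r$ be sections spanning $F^i$, and $\lambda$ a smooth function with zero set $\Sigma$. For $t\in\R^r$ put $s_t=s+\lambda\sum t_je_j$. The set $\{(x,t):\partial s_t(x)=0\}$ avoids $\Sigma\times\R^r$. Elsewhere it is locally contained in a submanifold of codimension $d+1$, hence of dimension $r-1$. Its projection to $\R^r$ has measure zero. For $t$ outside it, $s_t$ spans the required $L$.
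\end{proof}

\subsection{Morita invariance of the derived category}

\begin{problem}
For which intervals $I$ does every Morita map induce an equivalence on $Rep_I$? By how much must the ranks grow under descent?
\end{problem}

Our examples use the \v{C}ech groupoid $Y$ of a countable open cover $\{U_a\}$ of a manifold $M$, and the hypercover $f:Y\to M$. A ruth of $M$ is just a complex. Suppose given complexes $E_a$ over $U_a$, all with the same ranks, that are acyclic over $U_a\cap U_b$ for $b\neq a$. Then $E=\coprod E_a$ underlies a ruth of $Y$. Indeed, the nondegenerate simplices of positive dimension form a union of components lying over the overlaps. So $\gr^kC(Y;E,E)$, for the filtration of $\id_Y$, is acyclic for $k\geq1$, and Lemma \ref{lemma:transfer} applies with $\mathcal M=0$.

\begin{example}\label{ex:circle}
Let $M=\R/2\Z$ be covered by $U_a=(a-\frac23,a+\frac23)$, $a=0,1$. Let $\chi$ be a smooth function on $\R$ with zero set $(-\infty,0]$. Put $E_a^i=\R$ for every $i\in\Z$, with
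$$\partial_i=\chi(t-a)\quad(i\text{ even}),\qquad\partial_i=\chi(a-t)\quad(i\text{ odd}).$$
This complex is acyclic for $t\neq a$, so we get a ruth $E$ of $Y$. If $E$ were equivalent to $f^*F$, Lemma \ref{lemma:stable}(a) would give
$$\rk\partial^F_0(a+\tfrac12)=\rk\partial^F_0(a-\tfrac12)+1,\qquad a=0,1.$$
This is impossible on the circle. So $f^*:Rep_\Z[M]\to Rep_\Z[Y]$ is not essentially surjective.
\end{example}

The main theorem says that $I=\Z$ is the only exception.

\begin{theorem}\label{thm:main}
Let $\phi:Y\to X$ be a Morita map of higher Lie groupoids, or of arbitrary simplicial manifolds, and let $d=\dim X_0$.
\begin{enumerate}
\item[(a)] For all ruths $E,F$ of $X$, the map $\phi^*:C(X;E,F)\to C(Y;\phi^*E,\phi^*F)$ is a quasi-isomorphism.
\item[(b)] For every interval $I\neq\Z$, the functor $\phi^*:Rep_I[X]\to Rep_I[Y]$ is an equivalence.
\item[(c)] For such $I$, every $E\in Rep_I[Y]$ is isomorphic to $\phi^*F$ for some $F\in Rep_I[X]$ with
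$$\rk F^i=\rk E^i+\max(d-1,0)\,\nu_i,\qquad i\in I.$$
\end{enumerate}
\end{theorem}

We postpone the proof to the next subsection. Together with Theorems \ref{thm:hvb} and \ref{thm:converse}, it gives the following two statements. The case of the first in which $\ell=1$ and $H,G$ are ordinary Lie groupoids is \cite[Thm~6.7]{dho}.

\begin{corollary}\label{cor:hvb}
A Morita map of higher Lie groupoids $\phi:H\to G$ induces an equivalence $\phi^*:VB_\ell[G]\to VB_\ell[H]$ for every $0\leq\ell\leq\infty$.
\end{corollary}

\begin{corollary}
A map of proper Lie groupoids is Morita if and only if it induces an equivalence between the derived categories of VB-groupoids.
\end{corollary}

For VB-groupoids, part (c) says that it is enough to add $d-1$ to the ranks of the core and of the unit bundle. In general nothing less will do.

\begin{proposition}\label{prop:optimal}
Let $d\geq2$, and let $I\neq\Z$ be an interval with at least two elements. There are a \v{C}ech hypercover $f:Y\to M$ of a $d$-manifold and $E\in Rep_I[Y]$ such that every $F\in Rep_I[M]$ with $f^*F\cong E$ satisfies $\rk F^i\geq\rk E^i+(d-1)\nu_i$ for all $i\in I$.
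\end{proposition}

\begin{proof}
Put $n=d-1$ and $M=\R P^n\times\R$, covered by $U_a=\R P^n\times(a-\frac23,a+\frac23)$, $a\in\Z$. Let $V_j=L^{\oplus j}\oplus\R^{n-j}$, where $L$ is the tautological line bundle. Choose a surjection $a\mapsto(i_a,j_a)$ from $\Z$ onto $J\times\{0,\dots,n\}$, and define
$$E_a=\big(V_{j_a}\xrightarrow{\,t-a\,}V_{j_a}\big)\oplus\bigoplus_{i\in J,\ i\neq i_a}\R^n\<i\>,$$
with the first summand in degrees $i_a,i_a+1$. These complexes give a ruth $E$ of $Y$.

Suppose $f^*F\cong E$. By \eqref{eq:ranks}, $k_i=\rk\partial_i^F-\rk\partial_i^E$ is constant, and it suffices to show that $k_i\geq n$ for each $i\in J$. Over a slice $\R P^n\times\{t\}$, the images $B_l(t)$ of $\partial_l^F$ and the cohomologies $H^l(t)$ are vector bundles. The class
$$[F^l]=[B_{l-1}(t)]+[H^l(t)]+[B_l(t)]\in KO(\R P^n)$$
does not depend on $t$. At $t=\frac12$ the cohomology vanishes. At an integer $a$ with $(i_a,j_a)=(i,j)$, it is $V_j$ in degrees $i,i+1$ and zero otherwise. Solving recursively from an integer outside $I$, we find
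$$[B_i(a)]=[B_i(\tfrac12)]-[V_j].$$
So the total Stiefel--Whitney class of $B_i(a)$ is $w(B_i(\frac12))(1+u)^{-j}$, in $\mathbb F_2[u]/(u^{n+1})$. For $j=0,\dots,n$ these classes form a basis, since up to a common unit they are the $(1+u)^{n-j}$. Hence $w_n(B_i(a))\neq0$ for some $a$ with $i_a=i$. As $\partial_i^E$ vanishes over that slice, $k_i=\rk B_i(a)\geq n$.
\end{proof}

\subsection{Proof of the main theorem}

In the first four steps $f:Y\to X$ is a hypercover, $M=X_0$, and $(E,R)$ is a ruth of $Y$ in degrees $I$. We regard $M$ as a constant simplicial submanifold of $X$, and call $K=f^{-1}(M)$ the {\bf kernel}. Each $K_p\subset Y_p$ is a closed submanifold, $K_0=Y_0$, and $f:K\to M$ is a hypercover. We first descend $E|_K$ to a complex over $M$, locally and then globally. Next we adjust its ranks and turn it into a ruth of $X$. The last step deals with general Morita maps.

\medskip
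\noindent{\bf Step 1: Local descent along the kernel}

Call an open set $U\subset M$ {\bf good} if there are a complex $F_U$ over $U$, in degrees $I$, and a quasi-isomorphism of ruths $\Phi_U:f^*F_U\to E$ over $K_U=f^{-1}(U)$. We claim that $U$ is good if there is a section $e:U\to Y_0$, and that we can take $F_U=e^*E$.

Let $P_p$ be the manifold of $(p+1)$-simplices of $K_U$ whose last vertex lies in $e(U)$. With the faces and degeneracies of index at most $p$, these form a simplicial manifold $P$. Deleting the last vertex is a hypercover $\pi:P\to K_U$, since its boundary map in degree $p$ is a base-change of that of $K\to M$ in degree $p+1$. Define
$$\Phi\in C^0(P;\pi^*f^*F_U,\pi^*E),\qquad\Phi(z)=(-1)^pR(z)\quad(z\in P_p).$$
This cochain is normalized because $R$ is unital. Expanding the definitions gives $D\Phi(z)=(-1)^p\Omega_R(z)=0$. Since $K$ is Kan, $\Phi$ is a quasi-isomorphism. By Theorem \ref{thm:averaging} it is homotopic to $\pi^*\Phi_U$ for some morphism $\Phi_U$, which is a quasi-isomorphism because $\pi$ is onto.

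\medskip
\noindent{\bf Step 2: Gluing}

In Steps 2 and 3 we assume $I\neq\Z$. We work over one component of $M$ at a time, so we may suppose that $M$ is connected.

Let $U,U'$ be good, with $W=U\cap U'\neq\emptyset$. By Lemma \ref{lemma:quasi} and Theorem \ref{thm:averaging}, applied to $K_W\to W$, there is a quasi-isomorphism $g:F_U|_W\to F_{U'}|_W$ such that $\Phi_{U'}g$ is homotopic to $\Phi_U$. Add to $F_U$ and $F_{U'}$ the acyclic complexes of Lemma \ref{lemma:stable}(b), and extend $\Phi_U$ and $\Phi_{U'}$ by zero. We may then assume that $g$ is an isomorphism, and use it to glue a complex $F$ over $U\cup U'$.

Over $K_W$ we have $\Phi_{U'}-\Phi_U=D\eta$ for some $\eta$. Let $\lambda+\lambda'=1$ be a partition of unity subordinate to $U,U'$. On $K$, multiplication by functions on $M$ commutes with $D$. Hence the quasi-isomorphisms
$$\Phi_U+D(\lambda'\eta)\ \text{ over }K_U,\qquad\Phi_{U'}-D(\lambda\eta)\ \text{ over }K_{U'}$$
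agree over $K_W$, and $U\cup U'$ is good.

Every open cover of a $d$-manifold has a refinement made of $d+1$ families of pairwise disjoint open sets. So $M$ is covered by finitely many nonempty open sets over which $Y_0\to M$ has a section. Ordering them so that each meets the union of the previous ones, we conclude that $M$ is good.

\medskip
\noindent{\bf Step 3: Adjusting the ranks}

If $d=0$ there is a global section, and Step 1 gives $F$ with the ranks of $E$. If $d\geq1$, replace the complex $F$ of Step 2 by the quotient given by Lemma \ref{lemma:cancel}. By Lemma \ref{lemma:stable}(a), the integers $k_i=\rk\partial_i^{f^*F}-\rk\partial_i^E$ are constant on $Y_0$. Evaluating over a point where $\rk\partial_i^F<d$ gives $k_i\leq d-1$.

Now add $\bigoplus_{i\in J}\R^{d-1-k_i}\<i\>$ to $F$. By \eqref{eq:ranks}, its ranks become $\rk E^i+(d-1)\nu_i$. They are the same over every component of $M$. So we get a complex $F$ over all of $M$, with the ranks in (c), such that $f^*F$ and $E$ are homotopy equivalent over $K$.

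\medskip
\noindent{\bf Step 4: From the kernel to the whole of $Y$}

Choose a unital cochain $S$ on the complex $F$. For any two among $E$ and $f^*F$, restriction identifies $\gr^0C(Y;-,-)$ with $C(K;-,-)$. Indeed, its kernel is $\F^1$ by definition, and a normalized cochain on $K$ can be extended to $Y$ and then normalized by $T$.

Extend in this way the equivalence $E|_K\to f^*F$ to a cochain $\Phi$ on $Y$. Extend also a homotopy inverse and the two homotopies. Their relations hold modulo $\F^1$, so right multiplication by $\Phi$ is a homotopy equivalence
$$\gr^kC(Y;f^*F,f^*F)\to\gr^kC(Y;E,f^*F).$$
Together with Theorem \ref{thm:averaging}, this gives the hypothesis of Lemma \ref{lemma:transfer}. We obtain a ruth structure on $F$ and a morphism $\Phi:E\to f^*F$. Its component on $Y_0$ has not changed, so it is a quasi-isomorphism. With Theorem \ref{thm:averaging} and Lemma \ref{lemma:quasi}, this proves the theorem for hypercovers.

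\medskip
\noindent{\bf Step 5: General Morita maps}

Write $\phi=f\iota$, where $f:Z\to X$ and $q:Z\to Y$ are hypercovers and $q\iota=\id$. Since $q$ has a global section, Steps 1 and 4 alone show that every ruth of $Z$ is equivalent to a pullback along $q$, even when $I=\Z$. As $\iota^*q^*=\id$, Theorem \ref{thm:averaging} implies that $\iota^*$ is a quasi-isomorphism on all complexes of morphisms. The same then holds for $\phi^*=\iota^*f^*$, which is (a).

Given $E\in Rep_I[Y]$ with $I\neq\Z$, we have $q^*E\cong f^*F$ for some $F$ with the stated ranks. Applying $\iota^*$ gives $E\cong\phi^*F$. This proves (c), and (b) follows from (a) and (c). \qed

\begin{remark}
Steps 1 and 4 hold for every $I$. So the only obstruction to descent lies in gluing finite-rank complexes over the manifold $X_0$, and the higher simplices of $X$ add none. Some uniform bound on the ranks, such as our convention that they are constant, is needed for that gluing even with two terms. The complexes $t-a:\R^{|a|}\to\R^{|a|}$, placed near the integers $a$ of the real line, have cohomology of unbounded dimension and cannot descend.
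\end{remark}

\end{document}
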